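\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Fbar}{\overline{\mathcal{F}}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\Sfr}{\mathfrak{S}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\codim}{codim}

\title{Galois Groups of Characteristic Numbers and Contact Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

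\begin{document}
\maketitle

\begin{abstract}
For each projectively invariant irreducible family of irreducible varieties in $\PP^r$, we study the problem of finding the members which touch given irreducible varieties in general position. We prove that its Galois group is the full symmetric group, with exactly one exception: plane conics subject to at least two point conditions and at least two line conditions. The proof uses contact geometry to control the ramification along the boundary of an equivariant compactification of the family. As a corollary, we obtain the Galois groups of the characteristic numbers of smooth hypersurfaces and of Severi varieties.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=\mathrm{PGL}_{r+1}(\CC)$ with $r\ge 2$. Two subvarieties of $\PP^r$ are said to \emph{touch} if their conormal varieties meet. For instance, a hypersurface touches a point if it contains the point, and two curves in $\PP^3$ touch if they intersect. An \emph{invariant family} is an irreducible, locally closed, $G$-stable subvariety $\Fcal$ of a Chow variety, whose points represent irreducible proper subvarieties of $\PP^r$. Given $N=\dim\Fcal$ irreducible varieties $Y_1,\dots,Y_N\subsetneq\PP^r$, the \emph{contact problem} $(\Fcal;Y_1,\dots,Y_N)$ asks for the members of $\Fcal$ which touch general translates $g_1Y_1,\dots,g_NY_N$. When the $Y_i$ are linear subspaces, the number of solutions is called a \emph{characteristic number} of $\Fcal$. Such numbers are the main subject of Schubert's book \cite{Sch}. They determine the number of solutions for arbitrary $Y_i$ by the contact theorem of Fulton, Kleiman and MacPherson \cite{FKM}.

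As the $g_i$ move along loops, the solutions are permuted. The resulting permutation group is the \emph{Galois group} of the problem. It detects hidden structure among the solutions, and it decides whether they can be expressed by radicals. The question of determining such groups goes back to Jordan, and was put in modern form by Harris. The following results are the closest to the subject of this paper.
\begin{itemize}
\item In \cite{Har}, Harris proved that the $3264$ conics tangent to five conics have full symmetric Galois group. His method is to prove double transitivity and then to exhibit a transposition.
\item If the members of $\Fcal$ and the $Y_i$ are all linear, one obtains the simple Schubert problems on Grassmannians. Leykin and Sottile \cite{LS} found the full symmetric group in many instances by numerical computation, and Sottile and White \cite{SW} proved double transitivity. For Schubert conditions of higher codimension the group can be much smaller (\cite{Vak}).
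\item General theorems are known for some other classes of problems, such as sparse polynomial systems (Esterov \cite{Est}) and linear spaces on complete intersections (Hashimoto and Kadets \cite{HK}). See \cite{SY} for a survey.
\end{itemize}

Here we decide, for every contact problem, whether the group is the full symmetric group.

\begin{maintheorem*}[Theorems \ref{main: space} and \ref{main: plane}]
Let $(\Fcal;Y_1,\dots,Y_N)$ be a contact problem in $\PP^r$ with $d\ge1$ solutions. Then its Galois group is different from $\Sfr_d$ if and only if $r=2$, $\Fcal$ is the family of smooth conics, and the $Y_i$ include at least two points and at least two lines.
\end{maintheorem*}

There is no assumption on the dimensions or the singularities of the varieties involved, and the proof does not need the value of $d$.

We follow Harris's two steps. The main difficulty is the transposition. It is usually easy to make two solutions collide, but other solutions might collide at the same moment, possibly on the boundary of $\Fcal$, and this boundary is unknown for almost all families. We avoid describing it by an argument modeled on projective biduality. The tangent hyperplane to a branch divisor records the contact elements of every solution which ramifies over it. Two such solutions would therefore share contact elements, and homogeneity shows that this happens only in codimension two. This settles the case $r\ge3$. In the plane, the families of rational curves need three further constructions, which use osculation and cusps.

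As applications, we list the Galois groups of several problems of Schubert and Zeuthen, and we determine which contact problems are solvable by radicals.

Section \ref{section: prelim} collects standard facts. In Section \ref{section: contact} we compactify the problem and state the main theorems. Section \ref{section: pairs} proves double transitivity, and Section \ref{section: transpositions} constructs the transpositions and finishes the proof. The applications are in Section \ref{section: applications}.

\section{Preliminaries}\label{section: prelim}

All varieties are complex. We write $\PP^r=\PP(V)$ for the space of lines in $V$, and $\gfr$ for the Lie algebra of $G$.

\subsection{Conormal Varieties}

A \emph{contact element} is a pair $\omega=(p,H)$ of a point and a hyperplane with $p\in H$. The contact elements form a homogeneous variety $\Omega$ of dimension $2r-1$. It carries the $G$-invariant contact form $\theta=H(dp)$, with values in $\Ocal(1,1)$. We embed $\Omega$ in $\PP(\gfr^*)$ by
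\[
\omega(A):=H(Ap)=\theta(A\cdot\omega),\qquad A\in\gfr .
\]
Two contact elements $(p,H)$ and $(p',H')$ are \emph{opposite} if $p\notin H'$ and $p'\notin H$. The group $G$ has finitely many orbits in $\Omega\times\Omega$. The opposite pairs form the open orbit, and its isotropy group $(\CC^\times\times\mathrm{GL}_{r-1}\times\CC^\times)/\CC^\times$ is connected.

For an irreducible variety $X\subsetneq\PP^r$, the \emph{conormal variety} $\Con(X)\subset\Omega$ is the closure of the set of $(p,H)$ such that $p$ is a smooth point of $X$ and $H$ is tangent to $X$ at $p$. It is irreducible of dimension $r-1$, it determines $X$, and $\theta$ vanishes on it. If $X$ is not linear, then a general tangent hyperplane does not contain $X$, so two general points of $\Con(X)$ are opposite.

For an irreducible plane curve $C$ other than a line, we write
\[
(f,f^*):\widetilde C\longrightarrow\Con(C)\subset\PP^2\times(\PP^2)^*
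\]
for the normalization. Let $n$ and $n^*$ be the degrees of $C$ and of its dual curve, and let $\gamma$ be the genus of $\widetilde C$. The Pl\"ucker formulas read
\begin{equation}\label{eqn: plucker}
n^*=2n+2\gamma-2-\deg\mathrm{Ram}(f),\qquad n=2n^*+2\gamma-2-\deg\mathrm{Ram}(f^*).
\end{equation}
In particular, $f$ and $f^*$ are both unramified only if $C$ is a conic.

We use Kleiman's theorem \cite{Kle} in the following form. If a connected algebraic group acts transitively on a variety, then a general translate of a locally closed subvariety meets a second one properly, and transversally along their smooth loci.

\subsection{Monodromy Groups}

Let $\pi:Z\to B$ be a proper surjective morphism of finite degree $d$ between irreducible varieties, with $Z$ normal and $B$ smooth. Its monodromy group equals the Galois group of the Galois closure of $\CC(Z)/\CC(B)$. The following facts are standard (see \cite{Har}).

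\begin{lemma}\label{lem: monodromy}
Assume that $d\ge2$.
\begin{enumerate}
\item The monodromy group is doubly transitive if and only if exactly one component of $Z\times_BZ$ other than the diagonal dominates $B$.
\item Let $s$ be a general point of a prime divisor $\Delta\subset B$. Then $\pi^{-1}(s)$ consists of finitely many general points of prime divisors dominating $\Delta$. A small loop around $\Delta$ has one cycle for each $z\in\pi^{-1}(s)$. Its length is one more than the order of the Jacobian of $\pi$ along the divisor through $z$. If this length is at least $2$, then the image of $d\pi_z$ is $T_s\Delta$.
\item A doubly transitive subgroup of $\Sfr_d$ which contains a transposition is $\Sfr_d$.
\end{enumerate}
\end{lemma}

\section{Contact Problems}\label{section: contact}

Fix a contact problem $(\Fcal;Y_1,\dots,Y_N)$ with $d\ge1$ solutions, and write $X_x$ for the variety represented by $x\in\Fcal$. If $Y_i$ is linear, let $S_i$ be the Grassmannian of its translates. Otherwise let $S_i=G$, with the action by left multiplication. In both cases a point $s\in S_i$ gives a translate $Y_{i,s}$. Put
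\[
m_i=\dim S_i,\qquad B=S_1\times\dots\times S_N .
\]
The map $G^N\to B$ is a fiber bundle with connected fibers, so the Galois group can be computed over $B$. Define
\[
\widetilde D_i(x)=\{(s,\omega)\in S_i\times\Omega:\ \omega\in\Con(X_x)\cap\Con(Y_{i,s})\},
\]
and let $D_i(x)$ be its image in $S_i$. The projection $\widetilde D_i(x)\to\Con(X_x)$ is a fiber bundle with irreducible fibers of dimension $m_i-r$. So $\widetilde D_i(x)$ is irreducible of dimension $m_i-1$. It follows that, over a general point of $B$, all solutions lie in any prescribed dense open subset of $\Fcal$. Since $d\ge1$, it also follows that each $D_i(x)$ is a hypersurface for general $x$.

Let $x\in\Fcal$ and $\omega\in\Con(X_x)$ be general. Lift a vector $v\in T_x\Fcal$ to a tangent vector $(v,\dot\omega)$ of the family of conormal varieties, and put
\[
\sigma_v(\omega):=\theta(\dot\omega).
\]
This does not depend on the lift. We obtain a rational map
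\[
\varphi_x:\Con(X_x)\dashrightarrow\PP(T_x^*\Fcal)\simeq\PP^{N-1},\qquad \omega\mapsto[v\mapsto\sigma_v(\omega)].
\]
Let $W_x$ be the closure of its image. Finally, for $\xi\in T_s^*S_i$ define $\mu(\xi)\in\gfr^*$ by $\mu(\xi)(A)=\xi(A\cdot s)$.

\begin{lemma}\label{lem: tangent space}
Let $(x,s)$ be a general point of $\Dcal_i=\{(x,s):s\in D_i(x)\}$.
\begin{enumerate}
\item The varieties $X_x$ and $Y_{i,s}$ have exactly one common contact element $\omega_i(s)$, and
\[
T_{(x,s)}\Dcal_i=\{(v,A\cdot s):\ \sigma_v(\omega_i(s))=\omega_i(s)(A)\}.
\]
In particular, the conormal covector $\xi$ of $D_i(x)$ at $s$ satisfies $[\mu(\xi)]=\omega_i(s)$.
\item The map $x\mapsto D_i(x)$ is generically injective.
\item The map $\varphi_x$ is birational onto $W_x$, and $W_x$ spans $\PP^{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(v,A\cdot s,\dot\omega)$ be tangent to the total space of the $\widetilde D_i(x)$ at a general point $(x,s,\omega)$. Then $\dot\omega-A\cdot\omega$ is tangent to $\Con(Y_{i,s})$. Applying $\theta$ gives $\sigma_v(\omega)=\omega(A)$. This total space is generically finite over the hypersurface $\Dcal_i$, so the equation defines $T_{(x,s)}\Dcal_i$. Taking $v=0$ gives $[\mu(\xi)]=\omega$, which shows that $\omega$ is unique.

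Since $\omega_i:D_i(x)\dashrightarrow\Con(X_x)$ is dominant, $D_i(x)$ determines $\Con(X_x)$. This proves the second statement.

The composition of $\varphi_x$ with the linear map $T_x^*\Fcal\to\gfr^*$ is the inclusion of $\Con(X_x)$ in $\PP(\gfr^*)$. So $\varphi_x$ is birational onto its image. If $\sigma_v=0$, then $v$ does not move $D_i(x)$ to first order. A generically injective map is generically an immersion, so $v=0$.
\end{proof}

For linear $Y_i$, the $D_i(x)$ are the associated hypersurfaces of Gelfand, Kapranov and Zelevinsky, and the description of their conormal directions can be found in \cite[Chapters 3 and 4]{GKZ}.

Compactify $G$ by $\PP(\mathrm{End}\,V)$. For general $x$, the closure of $D_i(x)$ is then a member of a fixed complete linear system on a projective space or a Grassmannian. Let $\Fbar$ be the normalization of the closure of the image of $\Fcal$ in the product of these $N$ linear systems. It is a projective $G$-variety birational to $\Fcal$, and \emph{every} point $y\in\Fbar$ defines effective divisors $D_i(y)$ on the $S_i$. Put
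\[
I=\{(y,s)\in\Fbar\times B:\ s_i\in D_i(y)\text{ for all }i\}.
\]
It is flat over $\Fbar$ with irreducible general fiber, so it is irreducible. Let $Z$ be its normalization. The projection $\pi:Z\to B$ is proper of degree $d$, and its monodromy group $\Gamma$ is the Galois group of the contact problem.

\begin{defn}\label{defn: admissible}
A smooth, dense, $G$-stable open subset $U\subset\Fbar$ is \emph{admissible} if the following holds for every $x\in U$ and every $i$: the point $x$ represents an irreducible variety $X_x$, the divisor $D_i(x)$ is the prime divisor of translates of $Y_i$ touching $X_x$, and $D_i(x)\not\subset D_i(y)$ for all $y\in\Fbar\setminus\{x\}$.
\end{defn}

An admissible subset exists by Lemma \ref{lem: tangent space}(2), because a prime member of a linear system on a projective variety is contained in no other member. We fix one.

Let $(x,s)\in I$ be a point such that each $(x,s_i)$ is general in $\Dcal_i$. By Lemma \ref{lem: tangent space}(1), $I$ is smooth near this point. Up to a unit, the Jacobian of $\pi$ there is
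\begin{equation}\label{eqn: jacobian}
\det\big(\sigma_{v_j}(\omega_i(s_i))\big)_{1\le i,j\le N},
\end{equation}
where $v_1,\dots,v_N$ is a local frame of $T\Fcal$.

\subsection{Statement of Main Theorems}

\begin{defn}
A contact problem is \emph{exceptional} if $r=2$, $\Fcal$ is the family of smooth conics, and the $Y_i$ include at least two points and at least two lines.
\end{defn}

\begin{theorem}\label{main: space}
If $r\ge3$, then $\Gamma=\Sfr_d$.
\end{theorem}

\begin{theorem}\label{main: plane}
If $r=2$ and the problem is not exceptional, then $\Gamma=\Sfr_d$. If it is exceptional, then $d\ge4$ and $\Gamma$ is imprimitive with two blocks. For the two exceptional problems in which all $Y_i$ are linear, $\Gamma$ is the Klein four-group.
\end{theorem}

Both theorems are proved in Section \ref{subsection: proofs}.

\section{Geometry of Pairs of Solutions}\label{section: pairs}

\subsection{Translates Touching Two Members}

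The first lemma is a Bertini-type statement, close to Hansen's connectedness theorem \cite{Han}. We include a direct proof.

\begin{lemma}\label{lem: linear}
Let $S$ be a Grassmannian of proper linear subspaces of $\PP^r$ with $r\ge3$, and let $D,D'\subset S$ be prime divisors. Then $D\cap gD'$ is irreducible for general $g\in G$.
\end{lemma}

\begin{proof}
Let $\nu:D^\nu\to S$ and $\nu':D'^\nu\to S$ be the normalizations of $D$ and $D'$, and put
\[
T=\{(g,a,b)\in\mathrm{SL}(V)\times D^\nu\times D'^\nu:\ \nu(a)=g\,\nu'(b)\}.
\]
This is a fiber bundle over $D^\nu\times D'^\nu$ whose fibers are cosets of a parabolic subgroup $P$. So $T$ is normal and irreducible. The projection $q:T\to\mathrm{SL}(V)$ is proper and surjective. It is smooth at $(g,a,b)$ if $a$ and $b$ are smooth points and the images of $d\nu_a$ and $d(g\nu')_b$ span the tangent space of $S$.

We claim that $q$ is smooth outside a subset of codimension $2$. The cotangent space of $S$ is an irreducible $P$-module, and every $P$-orbit in its projectivization has dimension at least $r-1\ge2$. Hence if $\nu(a)$ and $\nu'(b)$ are smooth points of $D$ and $D'$, the elements $g$ which match the two tangent hyperplanes have codimension at least $2$ in the fiber over $(a,b)$. Next, let $a$ be a general point of a prime divisor of $D^\nu$, and let $b$ be general. Then $a$ is a smooth point, and $d\nu_a\ne0$ because $\nu$ is finite and $\dim S\ge3$. By irreducibility of the module, the spanning condition holds for a general $g$ in the fiber. The same argument applies with $a$ and $b$ exchanged, and the claim follows.

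Let $T\to T'\to\mathrm{SL}(V)$ be the Stein factorization. If the finite part were ramified along a prime divisor, then $q$ would fail to be smooth along a divisor of $T$. So the finite part is \'etale by purity, and it is an isomorphism since $\mathrm{SL}(V)$ is simply connected. A general fiber of $q$ is therefore connected and normal, hence irreducible. It surjects onto $D\cap gD'$.
\end{proof}

\begin{lemma}\label{lem: nonlinear}
If $Y_i$ is not linear, then $D_i(x)\cap D_i(y)$ is irreducible for general $(x,y)\in\Fcal\times\Fcal$. This holds for every $r\ge2$.
\end{lemma}

\begin{proof}
The intersection has pure dimension $\dim G-2$, and it is the image of
\[
T=\{(g,\eta,\eta')\in G\times\Con(Y_i)^2:\ g\eta\in\Con(X_x),\ g\eta'\in\Con(X_y)\}.
\]
For a $G$-orbit $O\subset\Omega\times\Omega$, let $T_O\subset T$ be the part where $(\eta,\eta')\in O$. Since $X_y$ may be replaced by a general translate, Kleiman's theorem gives
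\[
\dim\big(O\cap(\Con(X_x)\times\Con(X_y))\big)\le 2(r-1)-\codim O .
\]
The isotropy groups of $O$ have dimension $\dim G-\dim O$. Therefore
\[
\dim T_O\le\dim\big(O\cap\Con(Y_i)^2\big)+2(r-1)+\dim G-2(2r-1).
\]
If $O$ is not open, the first term is less than $2(r-1)$, so $\dim T_O<\dim G-2$. If $O$ is open, then $T_O$ is a bundle over an open subset of $\Con(Y_i)^2\times\Con(X_x)\times\Con(X_y)$, and its fibers are cosets of a connected group. So it is irreducible.
\end{proof}

\subsection{Pairs of Plane Curves}

In the plane, a point condition or a line condition gives a finite intersection $D_i(x)\cap D_i(y)$. Here monodromy takes the place of irreducibility.

\begin{lemma}\label{lem: plane pairs}
Let $C$ and $C'$ be irreducible plane curves, and let $g$ vary in $G$.
\begin{enumerate}
\item The monodromy group of $C\cap gC'$ is the full symmetric group.
\item If $C$ and $C'$ have degree at least $3$, then the joint monodromy group of the intersection points and the common tangent lines of $C$ and $gC'$ contains the product of the two alternating groups.
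\end{enumerate}
\end{lemma}

\begin{proof}
If one of the curves is a line, the first statement is the uniform position lemma \cite[Chapter III, \S1]{ACGH}. Assume that neither is a line. The group $G$ is doubly transitive on $\PP^2$, and the stabilizer of two points is connected. So the variety of triples $(g,p,p')$ with $p\ne p'$ in $C\cap gC'$ is irreducible, and the monodromy is doubly transitive.

Choose general contact elements $\omega=(p,\ell)$ of $C$ and $\omega'$ of $C'$, and a general $g_0$ with $g_0\omega'=\omega$. The stabilizer of $\omega$ is transitive on $\ell\setminus\{p\}$ and on $\PP^2\setminus\ell$, and it rescales the curvature at $p$. By Kleiman's theorem, $C$ and $g_0C'$ have an ordinary tangency at $p$, and elsewhere they meet transversally at smooth points. The local monodromy at $g_0$ is a transposition. This proves the first statement.

For the second statement, note that the dual curves also have degree at least $3$. Thus both finite sets have at least $9$ elements. By the first statement, applied also to the dual curves, the joint group surjects onto both symmetric groups. By \eqref{eqn: plucker} and duality, we may assume that the normalization $f$ of $C$ is ramified at some point $t_0$. Put $c=f(t_0)$, and choose a general $g_0$ which sends a smooth point of $C'$ to $c$.

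The stabilizer of $c$ has two orbits in the dual plane, namely the pencil of lines through $c$ and its complement. Each dual curve meets the pencil in a finite set. So the duals of $C$ and $g_0C'$ meet transversally at smooth points, and the local monodromy at $g_0$ fixes every common tangent. On the other hand, move $g_0C'$ off $c$ along a general arc with parameter $\varepsilon$. The intersection points near $t_0$ are given by an equation $t^k=\varepsilon\cdot(\text{unit})$ with $k\ge2$, so they are permuted nontrivially.

Thus the joint group meets the first symmetric group in a nontrivial normal subgroup, which has index at most $2$. By Goursat's lemma, it meets the second one in a subgroup of the same index.
\end{proof}

\subsection{Double Transitivity}

If $r=2$ and $\Fcal$ is the family of points, then the solutions are the intersection points of two curves, and $\Gamma=\Sfr_d$ by Lemma \ref{lem: plane pairs}(1). The family of lines is dual to this one. Until Section \ref{subsection: proofs} we therefore assume the following.
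\begin{equation}\tag{A}\label{assumption}
\begin{gathered}
\text{The problem is not exceptional, and $d\ge2$.}\\
\text{If $r=2$, the members of $\Fcal$ are curves of degree $n\ge2$.}
\end{gathered}
\end{equation}

Suppose that $r=2$. Over a dense open subset of $\Fcal$ the curves can be normalized simultaneously. So for general $x$ and $C=X_x$, each $\sigma_v$ is a holomorphic section of
\[
\Lcal=(f,f^*)^*\Ocal(1,1),\qquad\deg\Lcal=n+n^*.
\]
These sections include the ones coming from $\gfr$, so they have no base point. By Lemma \ref{lem: tangent space}(3), $W_x\subset\PP^{N-1}$ is a nondegenerate curve of degree $n+n^*$. Hence
\begin{equation}\label{eqn: bound}
N\le n+n^*+1 .
\end{equation}
If equality holds, then $\widetilde C\simeq\PP^1$ and $v\mapsto\sigma_v$ is an isomorphism $T_x\Fcal\simeq H^0(\PP^1,\Ocal(N-1))$.

For any $r$, define
\[
J=\{(x,y,s)\in U\times\Fbar\times B:\ x\ne y,\ s_i\in D_i(x)\cap D_i(y)\text{ for all }i\}.
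\]
When $r=2$, we also require that the points among the $s_i$ are distinct, and likewise the lines. By Definition \ref{defn: admissible}, we have
\begin{equation}\label{eqn: codim two}
\dim\big(D_i(x)\cap D_i(y)\big)\le m_i-2\qquad\text{for all }x\in U,\ y\in\Fbar\setminus\{x\}.
\end{equation}
In particular $\dim J\le\dim B$.

\begin{proposition}\label{prop: double}
The set $J$ has exactly one component of dimension $\dim B$, and this component dominates $B$. The group $\Gamma$ is doubly transitive.
\end{proposition}

\begin{proof}
Since $d\ge2$, some component of $J$ dominates $B$. By Lemma \ref{lem: monodromy}(1), it remains to show that at most one component has dimension $\dim B$. By \eqref{eqn: codim two}, such a component dominates $U\times\Fbar$. So we examine the fiber of $J$ over a general pair $(x,y)$.

If $r\ge3$, this fiber is irreducible by Lemmas \ref{lem: linear} and \ref{lem: nonlinear}.

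Let $r=2$, and suppose that the $Y_i$ include exactly $a$ points and $b$ lines. By Lemma \ref{lem: nonlinear}, a component of the fiber is specified by an $a$-tuple of distinct intersection points and a $b$-tuple of distinct common tangents of $X_x$ and $X_y$. We must show that the monodromy is transitive on these data.

Suppose that $n\ge3$. Then $n^*\ge3$, and \eqref{eqn: bound} shows that $a\le n^2-2$ or $b\le(n^*)^2-2$. By duality assume the first inequality. We can match the $b$-tuples by Lemma \ref{lem: plane pairs}(1). We can then match the $a$-tuples, without moving the tangents, by Lemma \ref{lem: plane pairs}(2).

Suppose that $n=2$. Since the problem is not exceptional, we may assume by duality that $b\le1$. Consider a general pair of conics $C,C'$ together with an ordering $p_1,\dots,p_4$ of their intersection points and a common tangent $\ell$. Then $C'$ is the second conic through the four points which is tangent to $\ell$. So these configurations are parametrized by an open subset of the irreducible variety of tuples $(C,p_1,\dots,p_4,\ell)$. This gives transitivity.
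\end{proof}

\section{Construction of Transpositions}\label{section: transpositions}

\subsection{Ramification over a Branch Divisor}

The following lemma applies to every ramified point, including those over the boundary of $\Fcal$.

\begin{lemma}\label{lem: conormal}
Let $\Delta\subset B$ be a prime divisor, $s\in\Delta$ a general point, and $\xi=(\xi_1,\dots,\xi_N)$ a conormal covector of $\Delta$ at $s$. Let $z\in\pi^{-1}(s)$ be a ramified point, lying over $(y,s)\in I$. Then for all indices $i$ with at most one exception, $s_i$ is a smooth point of $D_i(y)_{\mathrm{red}}$ and $\xi_i$ vanishes on its tangent space.
\end{lemma}

\begin{proof}
The point $(y,s)$ is a general point of a prime divisor $R'\subset I$ which dominates $\Delta$. The fibers of $I\to\Fbar$ are equidimensional. So the image of $R'$ is either a divisor in $\Fbar$ or all of $\Fbar$.

In the first case, the fiber of $R'$ over $y$ is a union of components of $\prod_iD_i(y)$. These components lie in $\Delta$, and the assertion holds for all $i$.

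In the second case $y\in U$. If every $s_i$ is a smooth point of $D_i(y)$, then $I$ is smooth at $(y,s)$. The image of $d\pi_z$ contains $\prod_iT_{s_i}D_i(y)$, and it is killed by $\xi$ by Lemma \ref{lem: monodromy}(2). If $s_j$ is a singular point of $D_j(y)$, then for dimension reasons the fiber of $R'$ over $y$ coincides near $s$ with
\[
K\times\prod_{i\ne j}D_i(y),
\]
where $K$ is a component of the singular locus of $D_j(y)$. The assertion then holds for all $i\ne j$.
\end{proof}

For $(x,y,s)\in J$, we say that $x$ and $y$ \emph{share the contact element $\omega$ at the index $i$} if $s_i$ is a smooth point of $D_i(y)_{\mathrm{red}}$ and its conormal covector $\xi_i$ satisfies $[\mu(\xi_i)]=\omega\in\Con(X_x)$.

\begin{lemma}\label{lem: sharing}
Let $J'\subset J$ be the set of triples for which
\begin{itemize}
\item $x$ and $y$ share a contact element at some index, if $r\ge3$;
\item $x$ and $y$ share opposite contact elements at two indices, if $r=2$.
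\end{itemize}
Then $\dim J'\le\dim B-2$.
\end{lemma}

\begin{proof}
The set $\{(x,\omega)\in U\times\Omega:\omega\in\Con(X_x)\}$ is $G$-stable of dimension $N+r-1$, and $\Omega$ is homogeneous. So the $x\in U$ with a given contact element form a set of dimension $N-r$. Choose first $y$, then $s_i\in D_i(y)$, which determines $\omega$, then $x$, and finally the remaining $s_j$. By \eqref{eqn: codim two}, the triples sharing a contact element at the index $i$ form a set of dimension at most
\[
N+(m_i-1)+(N-r)+\sum_{j\ne i}(m_j-2)=\dim B-(r-1).
\]
This proves the lemma for $r\ge3$.

If $r=2$, the opposite pairs form a single orbit of dimension $6$. So the $x\in U$ with two given opposite contact elements form a set of dimension $N+2-6$. The same count with two indices $i,j$ gives
\[
N+(m_i-1)+(m_j-1)+(N-4)+\sum_{l\ne i,j}(m_l-2)=\dim B-2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop: criterion}
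Let $R\subset Z$ be a prime divisor whose general point $z$ lies over $(x,s)\in I$ with $x\in U$. Assume the following.
\begin{enumerate}
\item The Jacobian of $\pi$ vanishes to order one along $R$.
\item The point $z$ is the only point of $Z$ over $(x,s)$. If $r=2$, the points among the $s_i$ are distinct, and so are the lines.
\end{enumerate}
Then $\Delta=\pi(R)$ is a $G$-stable prime divisor. Let $\xi$ be its conormal covector at $s$, and assume moreover the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item There are three indices $i$ with $\xi_i\ne0$ and $[\mu(\xi_i)]\in\Con(X_x)$. If $r=2$, these three contact elements are pairwise opposite.
\end{enumerate}
Then $\Gamma=\Sfr_d$.
\end{proposition}

\begin{proof}
Since $G$ is connected, it preserves each component of the ramification divisor. So $R$ and $\pi(R)$ are $G$-stable. Suppose that $\pi(R)$ has codimension at least $2$. Then the fibers of $R\to\pi(R)$ have positive dimension. Pairs of points in the same fiber give a subset of $J$ of dimension at least $\dim B$ which does not dominate $B$. This contradicts Proposition \ref{prop: double}. So $\Delta$ is a divisor, and $z$ contributes a $2$-cycle to the monodromy around it.

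Suppose that for general $s\in\Delta$ there is a second ramified point $z'\in\pi^{-1}(s)$, lying over $(y,s)$. By the second assumption, $y\ne x$ and $(x,y,s)\in J$. By Lemma \ref{lem: conormal}, $x$ and $y$ share contact elements at two of the three indices in the third assumption. So $(x,y,s)\in J'$. Thus $J'$ dominates $\Delta$, which contradicts Lemma \ref{lem: sharing}.

Hence the monodromy around $\Delta$ is a transposition. We conclude by Proposition \ref{prop: double} and Lemma \ref{lem: monodromy}(3).
\end{proof}

\subsection{Dependent Contact Elements}

\begin{proposition}\label{prop: dependent}
If $r\ge3$, or if $r=2$ and $N\le n+n^*$, then $\Gamma=\Sfr_d$.
\end{proposition}

\begin{proof}
Let $x$ be general, and let $\Pi\subset\PP^{N-1}$ be a general hyperplane. We choose $N$ points $w_1,\dots,w_N\in\Pi\cap W_x$, any $N-1$ of which span $\Pi$.

If $r\ge3$, then $\dim W_x=r-1\ge2$, so $N\ge3$. The section $\Pi\cap W_x$ is irreducible and spans $\Pi$, and we take general points on it. If $r=2$, then $N\ge3$ since the curve $W_x$ has degree $n+n^*\ge4$. The section consists of $n+n^*\ge N$ points in linearly general position (\cite[Chapter III, \S1]{ACGH}), and we take any $N$ of them.

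In both cases $\Pi$ is transverse to $W_x$ at each $w_i$, and $w_i=\varphi_x(\omega_i)$ for a general point $\omega_i$ of $\Con(X_x)$. If $r=2$, the $\omega_i$ are pairwise opposite. Indeed, the non-opposite pairs of distinct points form a set of dimension at most one, so the hyperplanes through such a pair form a set of dimension at most $N-2$.

Choose $s_i\in D_i(x)$ general with $\omega_i(s_i)=\omega_i$. Then $I$ is smooth at $(x,s)$, and the Jacobian is given by \eqref{eqn: jacobian}. As a function of $s_N$ alone, it is the pullback of an equation of $\Pi$. So it vanishes at $(x,s)$ with nonzero differential. Let $R$ be the component of its zero divisor through this point. The first two assumptions of Proposition \ref{prop: criterion} hold for $R$.

By Lemma \ref{lem: tangent space}(1), the covector $\xi$ which kills the image of $d\pi$ satisfies $\mu(\xi_i)=c_i\omega_i$, where
\[
\sum_{i}c_i\,\sigma_v(\omega_i)=0\qquad\text{for all }v\in T_x\Fcal .
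\]
Every $c_i$ is nonzero, because any $N-1$ of the $w_i$ are independent. These properties are open, so they hold at a general point of $R$. This gives the third assumption.
\end{proof}

\subsection{Rational Plane Curves}\label{subsection: rational}

By \eqref{eqn: bound}, the remaining case is $r=2$ and $N=n+n^*+1$, which we assume throughout this subsection. Thus $N\ge5$, the curves are rational, and the $\sigma_v$ are all the sections of $\Ocal_{\PP^1}(N-1)$. We write $t_i\in\PP^1$ for the point of contact with the $i$th condition. The determinant \eqref{eqn: jacobian} is now a Vandermonde determinant, so we need other sources of ramification.

\begin{lemma}\label{lem: cusp}
Let $x$ be general, and let $t_0$ be a ramification point of $f$. Then the branch at $t_0$ has multiplicity $2$, and no other branch passes through $f(t_0)$. If $\sigma_v$ vanishes to order $2$ at $t_0$, then $v$ does not move this singular point to first order.
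\end{lemma}

\begin{proof}
Let $m\ge2$ be the multiplicity of the branch. Since $x$ is general, the ramification point persists with the same multiplicity in nearby members. We choose a local parameter $t$ which vanishes there on all of them. In affine coordinates,
\[
f(t)=(u_0+O(t^m),\ w_0+O(t^m)).
\]
We may assume that the slope $\rho(t)$ of the tangent line is finite at $t=0$. Denoting derivatives along $v$ by dots, we have, in a suitable trivialization of $\Lcal$,
\[
\sigma_v(t)\equiv\dot w_0-\rho(t)\,\dot u_0\pmod{t^m}.
\]
So the first $m$ Taylor coefficients of $\sigma_v$ are linear functions of the two quantities $\dot u_0$ and $\dot w_0$. Another branch through $f(t_0)$, say at $t'$, would also persist, and $\sigma_v(t')$ would be one more such function. But every subscheme of length $3$ imposes independent conditions on $H^0(\Ocal(N-1))$. Hence $m=2$ and there is no other branch. Moreover, $\sigma_v(0)$ and $\sigma_v'(0)$ are independent, so they determine $\dot u_0$ and $\dot w_0$.
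\end{proof}

\begin{proposition}\label{prop: edge}
We have $\Gamma=\Sfr_d$ in each of the following cases:
\begin{enumerate}
\item $Y_1$ is not linear;
\item $Y_1$ is a point and $f$ is ramified, or dually $Y_1$ is a line and $f^*$ is ramified.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases we take $x$ general, $s_i\in D_i(x)$ general for $i\ge2$, and $s_1$ special. We describe $Z$ locally by adding the unknown $t_1$. Up to a unit, the Jacobian of $\pi$ is then the determinant of the defining equations with respect to $(x,t_1)$.

\emph{Case 1.} Choose general contact elements $\omega$ of $X_x$ and $\eta$ of $Y_1$. Let $s_1\in G$ be general among the elements for which $s_1\eta=\omega$ and $s_1Y_1$ osculates $X_x$ at $\omega$.

We check that $\omega$ is the only common contact element. The unipotent radical of the stabilizer of $\omega$ preserves osculation. Its orbits in $\Omega\setminus\{\omega\}$ are cells of dimensions $3,2,2,1,1$. Each of the two conormal curves meets the non-open cells in finite sets. By Kleiman's theorem, a general translate makes them disjoint in every cell.

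Write the two curves locally as graphs over a coordinate $t$, and let $q(t)$ be the difference of the two functions. The first contact condition is
\[
q(t_1)=q'(t_1)=0 .
\]
Together with the other conditions, these equations define a smooth variety. It is finite and birational over $I$ near $(x,s)$, with a single point over $(x,s)$. So it is a local model of $Z$. For fixed $s_1$, the differentials of the two equations are $\sigma_v(t_1)$ and $\sigma_v'(t_1)+q''(t_1)\,dt_1$. Hence the Jacobian is
\[
q''(t_1)\cdot\det\big(\sigma_{v_j}(t_i)\big).
\]
The second factor is nonzero since the $t_i$ are distinct. The first has a simple zero, since the stabilizer of $\omega$ rescales the curvature of $s_1Y_1$. Let $R$ be the component of its zero divisor through our point.

\emph{Case 2.} By duality assume that $Y_1$ is a point. The first condition is $f(t_1)=s_1$, which again defines a smooth local model of $Z$. Let $R$ be a component of the locus where $t_1$ is a ramification point of $f$. Write $f=(u,w)$, and use the differentials $du$ and $dw-\rho\,du$ of the two equations. The Jacobian is
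\[
u'(t_1)\cdot\det\big(\sigma_{v_j}(t_i)\big).
\]
By Lemma \ref{lem: cusp}, it has a simple zero along $R$, and there is only one point of $Z$ over $(x,s)$.

In both cases the first two assumptions of Proposition \ref{prop: criterion} hold. Let $\xi$ be the conormal covector of $\Delta=\pi(R)$. It kills the image of $d\pi$, so $\mu(\xi_i)=c_i\,\omega_i(s_i)$ for $i\ge2$, with scalars $c_i$. Suppose that $\sigma_v$ vanishes to order $2$ at $t_1$. Then $v$ lifts to a tangent vector of $Z$ which does not move $s_1$. This is clear from the equations in Case 1, and it follows from Lemma \ref{lem: cusp} in Case 2. Applying $\xi$ to this vector gives
\[
\sum_{i\ge2}c_i\,\sigma_v(t_i)=0 .
\]
The sections in question form a space of dimension $N-2$, on which any $N-2$ of the evaluations at $t_2,\dots,t_N$ are independent. So the $c_i$ are either all zero or all nonzero.

If they were all zero, then $G$-stability of $\Delta$ would force $\xi_1$ to vanish on $\gfr\cdot s_1=T_{s_1}S_1$, and hence $\xi=0$. So they are all nonzero. The contact elements $\omega_i(s_i)$ with $i\ge2$ are general, hence pairwise opposite, and the third assumption holds.
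\end{proof}

\begin{proposition}\label{prop: kontsevich}
Suppose that $\Fcal$ is dense in the variety of rational plane curves of degree $n\ge3$, and that all $Y_i$ are points. Then $\Gamma=\Sfr_d$.
\end{proposition}

\begin{proof}
Here $N=3n-1$, and $\Fbar$ is the normalization of the closure of $\Fcal$ in $|\Ocal_{\PP^2}(n)|$. Let $M$ be the moduli space of maps $f:\PP^1\to\PP^2$ of degree $n$ which are birational onto their images. It is smooth, and it has a universal curve $p:\mathcal C\to M$ (\cite{FP}). It maps properly and bijectively onto the set of irreducible reduced rational curves of degree $n$. So $M$ is the preimage of this set in $\Fbar$, and it is admissible. We take $U=M$.

Put $\Lcal=f^*\Ocal(3)\otimes\omega_{\mathcal C/M}$, which has degree $N-1$ on the fibers. Let $K\subset\mathcal C$ be the zero locus of the relative differential $df$. It is smooth of codimension $2$, since the $1$-jet of $f$ at a point can be varied freely. Its general point is a map with a single ramification point, which is an ordinary cusp. So $K$ is birational onto a divisor $E\subset M$. We have the Koszul sequence
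\[
0\longrightarrow T_{\mathcal C/M}\xrightarrow{\ df\ }f^*T_{\PP^2}\xrightarrow{\ df\wedge\,\cdot\ }\mathcal I_K\otimes\Lcal\longrightarrow0 .
\]
The first two sheaves have no higher direct images. Pushing forward gives
\[
0\longrightarrow T_M\xrightarrow{\ \Phi\ }p_*\Lcal\longrightarrow p_*(\Lcal|_K)\longrightarrow0 .
\]
Hence $\det\Phi$ has a simple zero along $E$. At a general point of $E$, the image of $\Phi$ consists of the sections vanishing at the cusp.

Over $M$, the variety $Z$ consists of the tuples $(f,t_1,\dots,t_N)$, and $\pi$ sends such a tuple to $(f(t_1),\dots,f(t_N))$. Its Jacobian is $\det(\Phi(v_j)(t_i))$, which is the product of $\det\Phi$ and a Vandermonde determinant. Let $R$ be the preimage of $E$. The first two assumptions of Proposition \ref{prop: criterion} hold for $R$.

The covector $\xi$ is given by the linear relation among the evaluations at $t_1,\dots,t_N$ on the image of $\Phi$. Any $N-1$ of these evaluations are independent. So every $\xi_i$ is a nonzero conormal covector of the curve at the general point $f(t_i)$, and the third assumption holds.
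\end{proof}

\subsection{Proof of Main Theorems}\label{subsection: proofs}

\begin{proof}[Proof of Theorem \ref{main: space}]
There is nothing to prove if $d=1$. Otherwise apply Proposition \ref{prop: dependent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: plane}]
Suppose that the problem is not exceptional. We may assume (\ref{assumption}). By Proposition \ref{prop: dependent} we may assume that $N=n+n^*+1$, and by Proposition \ref{prop: edge}(1) that all $Y_i$ are linear.

The characteristic numbers of conics are $1,2,4,4,2,1$, and the two problems with $d=4$ are exceptional. So if $n=2$, then $d=2$, and $\Gamma=\Sfr_2$ by transitivity. If $n\ge3$, then by \eqref{eqn: plucker} and duality we may assume that $f^*$ is ramified. Proposition \ref{prop: edge}(2) applies unless all $Y_i$ are points and $f$ is unramified. In that case $n^*=2n-2$ and $N=3n-1$, so Proposition \ref{prop: kontsevich} applies.

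Now suppose that the problem is exceptional, with points $p_1,p_2$ and lines $\ell_1,\ell_2$ among the conditions. We normalize their homogeneous coordinates so that these are rational functions on $B$. By the contact theorem \cite{FKM}, $d$ is a multiple of $4$. A smooth conic tangent to $\ell_1$ and $\ell_2$ has an equation $\ell_1\ell_2=\lambda^2$, where the linear form $\lambda$ is unique up to sign. So $\lambda(p_1)\lambda(p_2)$ is a rational function on $Z$, and its square is
\[
\ell_1(p_1)\,\ell_2(p_1)\,\ell_1(p_2)\,\ell_2(p_2).
\]
This is not a square in $\CC(B)$. Hence $\CC(Z)$ contains a quadratic extension of $\CC(B)$, and $\Gamma$ preserves a partition of the solutions into two blocks.

If the fifth condition is a point $p_3$, then $d=4$, and $\lambda(p_1)\lambda(p_3)$ generates a second quadratic extension. So $\CC(Z)/\CC(B)$ is biquadratic. The case of a third line is dual.
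\end{proof}

\section{Applications}\label{section: applications}

\subsection{Classical Problems}

\begin{coro}\label{coro: classical}
Apart from the two characteristic numbers of plane conics which are equal to $4$, every nonzero characteristic number of each of the following families has full symmetric Galois group:
\begin{enumerate}
\item smooth hypersurfaces of a given degree in $\PP^r$;
\item any irreducible component of the family of irreducible plane curves with given degree and given numbers of nodes and cusps;
\item the smooth connected members of any irreducible component of a Hilbert scheme of $\PP^r$.
\end{enumerate}
\end{coro}

\begin{proof}
Since $G$ is connected, it preserves each of these irreducible families. A dense $G$-stable open subset of the image in the Chow variety is an invariant family, and Theorems \ref{main: space} and \ref{main: plane} apply to it.
\end{proof}

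Table \ref{table: classical} gives some examples. The numbers of solutions can be found in \cite{Sch}, \cite{Vak2} and \cite{BFS}. The first row is Harris's theorem.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|r|}
\hline
Family & Conditions & $d$\\
\hline\hline
plane conics & $5$ conics & $3264$\\
cuspidal plane cubics & $4$ points, $3$ lines & $168$\\
smooth plane cubics & $9$ lines & $33616$\\
smooth plane quartics & $14$ lines & $23011191144$\\
\hline
quadric surfaces & $3$ points, $3$ lines, $3$ planes & $104$\\
quadric surfaces & $9$ quadrics & $666841088$\\
twisted cubics & $12$ planes & $56960$\\
twisted cubics & $12$ quadrics & $5819539783680$\\
\hline
\end{tabular}
\caption{\label{table: classical}Some Contact Problems with Galois Group $\Sfr_d$.}
\end{center}
\end{table}

\subsection{Solvability and Arithmetic}

\begin{coro}
Consider a contact problem which is not exceptional and has $d\ge1$ solutions.
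\begin{enumerate}
\item Its solutions can be expressed by radicals over $\CC(G^N)$ if and only if $d\le4$.
\item Suppose that $\Fcal$ and the $Y_i$ are defined over a number field $K$. Then for all $(g_1,\dots,g_N)\in G(K)^N$ outside a thin set, the absolute Galois group of $K$ acts on the $d$ solutions as $\Sfr_d$.
\end{enumerate}
\end{coro}

\begin{proof}
The group $\Sfr_d$ is solvable if and only if $d\le4$. For the second statement, the Galois group over $K(G^N)$ contains $\Gamma=\Sfr_d$, so it equals $\Sfr_d$. The assertion now follows from Hilbert's irreducibility theorem.
\end{proof}

\begin{rmk}
Invariance of the family cannot be dropped. Circles are the conics through two fixed points. By Theorem \ref{main: plane}, the Galois group of the four circles tangent to three general lines is contained in the Klein four-group.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris. \emph{Geometry of Algebraic Curves, Volume I}. Springer, 1985.

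\bibitem{BFS} T. Brysiewicz, C. Fevola and B. Sturmfels. Tangent quadrics in real 3-space. \emph{Le Matematiche} 76, 2021. arXiv:2010.10879.

\bibitem{Est} A. Esterov. Galois theory for general systems of polynomial equations. \emph{Compositio Math.} 155, 2019.

\bibitem{FKM} W. Fulton, S. Kleiman and R. MacPherson. About the enumeration of contacts. In \emph{Algebraic Geometry: Open Problems}, Lecture Notes in Math. 997. Springer, 1983.

\bibitem{FP} W. Fulton and R. Pandharipande. Notes on stable maps and quantum cohomology. In \emph{Algebraic Geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math. 62. Amer. Math. Soc., 1997.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky. \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

\bibitem{Han} J. Hansen. A connectedness theorem for flagmanifolds and Grassmannians. \emph{Amer. J. Math.} 105, 1983.

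\bibitem{Har} J. Harris. Galois groups of enumerative problems. \emph{Duke Math. J.} 46, 1979.

\bibitem{HK} S. Hashimoto and B. Kadets. 38406501359372282063949 and all that: monodromy of Fano problems. \emph{Int. Math. Res. Not.}, 2022.

\bibitem{Kle} S. Kleiman. The transversality of a general translate. \emph{Compositio Math.} 28, 1974.

\bibitem{LS} A. Leykin and F. Sottile. Galois groups of Schubert problems via homotopy computation. \emph{Math. Comp.} 78, 2009.

\bibitem{Sch} H. Schubert. \emph{Kalk\"ul der abz\"ahlenden Geometrie}. Teubner, 1879.

\bibitem{SW} F. Sottile and J. White. Double transitivity of Galois groups in Schubert calculus of Grassmannians. \emph{Algebr. Geom.} 2, 2015.

\bibitem{SY} F. Sottile and T. Yahl. Galois groups in enumerative geometry and applications. arXiv:2108.07905.

\bibitem{Vak2} R. Vakil. The characteristic numbers of quartic plane curves. \emph{Canad. J. Math.} 51, 1999.

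\bibitem{Vak} R. Vakil. Schubert induction. \emph{Ann. of Math.} 164, 2006.

\end{thebibliography}

\end{document}
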